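\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hp}{\mathsf{p}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\ve}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[stat]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Asymptotic equivalents for the moments of fractional stochastic heat equations under large noise.}
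\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\sL u+\lambda\sigma(u)\dot F$ on a ball, where $\sL$ generates a killed $\alpha$-stable process and $\dot F$ is space-time white noise or has a Riesz correlation of order $\beta$. Foondun, Tian and Liu showed that $\log\log\E|u_t(x)|^2\sim\theta\log\lambda$ as $\lambda\to\infty$, with $\theta=2\alpha/(\alpha-\beta)$. We remove both logarithms, for moments of every real order $p>1$. If $\sigma(z)/z$ tends to $\ell$ at a Dini rate, then $\exp(-\gamma_p(\ell\lambda)^\theta t)\,\E|u_t(x)|^p$ converges, and we identify the limit. For $\alpha=2$ it solves the Dirichlet heat equation slowed down by the factor $p$. For $\alpha<2$ it depends only on $u_0(x)$, so that no diffusion is left. The Dini condition is necessary when $\sigma(z)/z$ is monotone.

\vskip .2cm\noindent{\it Keywords:} Stochastic partial differential equations, noise excitation, stable processes, renewal theory.

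\noindent{\it AMS subject classification:} Primary 60H15; Secondary 60K05, 82B44.
\end{abstract}

\section{Introduction and main results.}

Take the equation $\partial_tu=\partial_{xx}u+\lambda u\dot w$ on an interval $D$, with Dirichlet boundary conditions and space-time white noise $\dot w$. The energy of its solution is
\begin{equation}\label{energy}
\sE_t(\lambda):=\sqrt{\int_D\E|u_t(x)|^2\,\d x}.
\end{equation}
Khoshnevisan and Kim \cite{KK} asked how this quantity grows with $\lambda$, and Foondun and Joseph \cite{FJ} found that its logarithm is of order $\lambda^4$. Foondun, Tian and Liu \cite{FTL} then found the corresponding exponent for fractional operators and coloured noise. The purpose of this paper is to give, in the setting of \cite{FTL}, an asymptotic equivalent for the moments themselves.

Let $D:=B(0,R)\subset\R^d$ and $0<\alpha\le2$. Let $X$ be the stable process with $\bE e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Write $\sL$ and $\hp^D_t(x,y)$ for the generator and the transition density of $X$ killed outside $D$. The equation is
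\begin{equation}\label{spde}
\left|\begin{aligned}
&\partial_tu_t(x)=\sL u_t(x)+\lambda\sigma(u_t(x))\dot F(t,x)\quad\text{for }x\in D,\\
&u_t(x)=0\quad\text{for }x\notin D.
\end{aligned}\right.
\end{equation}
The noise is Gaussian with covariance $\delta_0(t-s)f(x-y)$, and we treat two cases together:
\[
f=\delta_0\ \text{ with }\ d=\beta=1<\alpha,\qquad\text{or}\qquad f(x)=|x|^{-\beta}\ \text{ with }\ 0<\beta<\alpha\wedge d .
\]
The initial function $u_0$ is nonrandom, bounded, nonnegative and not a.e.\ zero. The function $\sigma$ is Lipschitz, $\sigma(0)=0$, and $l_\sigma:=\inf_{z>0}\sigma(z)/z>0$. (The choice of sign costs nothing, since $F$ and $-F$ have the same law.) Solutions are mild solutions in the sense of \cite{Walsh,Dalang}. The main theorems of \cite{FTL} say that
\begin{equation}\label{FTL}
\lim_{\lambda\to\infty}\frac{\log\log\E|u_t(x)|^2}{\log\lambda}=\theta,\qquad\text{where}\quad\theta:=\frac{2\alpha}{\alpha-\beta}.
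\end{equation}

For $p>1$, let $m(t)$ be the $p$th moment of the solution to $\partial_tw=-(-\Delta)^{\alpha/2}w+w\dot F$ on $\R^d$ with $w_0\equiv1$, and set
\[
\gamma_p:=\lim_{t\to\infty}\frac1t\log m(t)\in(0,\infty).
\]
Our main theorem assumes that, for some $\ell>0$,
\begin{equation}\label{dini}
\int_1^\infty\frac{\omega(z)}z\,\d z<\infty,\qquad\text{where}\quad\omega(z):=\sup_{z'\ge z}\Big|\frac{\sigma(z')}{z'}-\ell\Big|.
\end{equation}
Let $V^z$ solve $\partial_tV=-(-\Delta)^{\alpha/2}V+\ell^{-1}\sigma(V)\dot F$ on $\R^d$ with $V_0\equiv z\ge0$.

\begin{theorem}\label{main}
Let $p>1$ be real and assume \eqref{dini}. Then the limit
\begin{equation}\label{Phi}
\Phi_p(z):=\lim_{T\to\infty}e^{-\gamma_pT}\,\E|V^z_T(0)|^p
\end{equation}
exists. It is finite, continuous and nondecreasing in $z$, and it vanishes only at $z=0$. If $u_0$ is continuous on $D$, then for all $t>0$ and $x\in D$,
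\begin{equation}\label{limit}
\lim_{\lambda\to\infty}e^{-\gamma_p(\ell\lambda)^\theta t}\,\E|u_t(x)|^p=
\begin{cases}
\Phi_p(u_0(x))&\text{if }\alpha<2,\\[1ex]
\displaystyle\int_D\hp^D_{t/p}(x,y)\,\Phi_p(u_0(y))\,\d y&\text{if }\alpha=2.
\end{cases}
\end{equation}
\end{theorem}

For $\alpha<2$ the limit depends neither on $t$, nor on the boundary, nor on the values of $u_0$ away from $x$. For instance, with white noise, $1<\alpha<2$, $\sigma(z)=z$ and $u_0(x)>0$, the theorem reads
\begin{equation}\label{explicit}
\E|u_t(x)|^2\sim\frac{\alpha}{\alpha-1}\,u_0(x)^2\,\exp\bigg\{t\Big(\frac{\lambda^2}{2^{1/\alpha}\alpha\sin(\pi/\alpha)}\Big)^{\alpha/(\alpha-1)}\bigg\}.
\end{equation}
For the energy, $u_0$ need not be continuous. Write $\tau_D$ for the exit time of $X$ from $D$.

\begin{corollary}\label{cor:energy}
Assume \eqref{dini}. For every $t>0$, as $\lambda\to\infty$,
\[
\sE_t(\lambda)^2\sim e^{\gamma_2(\ell\lambda)^\theta t}\times
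\begin{cases}
\int_D\Phi_2(u_0(y))\,\d y&\text{if }\alpha<2,\\[.5ex]
\int_D\Phi_2(u_0(y))\,\mathbf P^y(\tau_D>t/2)\,\d y&\text{if }\alpha=2.
\end{cases}
\]
\end{corollary}

The next result shows that \eqref{dini} is the right condition.

\begin{theorem}\label{sharp}
Suppose that $\sigma(z)/z$ is monotone on $(0,\infty)$ with limit $\ell$, and that \eqref{dini} fails. Let $p>1$ and $t>0$, and let $u_0$ be continuous with $u_0(x)>0$. Then $e^{-\gamma_p(\ell\lambda)^\theta t}\E|u_t(x)|^p$ tends to $0$ if $\sigma(z)/z$ is nondecreasing, and to $\infty$ if it is nonincreasing.
\end{theorem}

Under the standing assumptions alone, one logarithm can still be removed from \eqref{FTL}. Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\sigma(z)/z$ as $z\to\infty$.

\begin{theorem}\label{general}
For all $p>1$, $t>0$ and $x\in D$,
\[
\gamma_p\ell_-^\theta t\le\liminf_{\lambda\to\infty}\frac{\log\E|u_t(x)|^p}{\lambda^\theta}\le\limsup_{\lambda\to\infty}\frac{\log\E|u_t(x)|^p}{\lambda^\theta}\le\gamma_p\ell_+^\theta t .
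\]
\end{theorem}

If $\alpha<2$ and $u_0(x)=0$, the limit in \eqref{limit} is zero. At such points Theorem \ref{general} gives the exact exponential rate, but we do not determine the prefactor.

The closest earlier improvement of \eqref{FTL} is due to Nualart \cite{Nualart}. For $p\ge2$, and with $\sigma$ linear if the noise is coloured, she bounds $\log\E|u_t(x)|^p$ between two different, unspecified multiples of $\lambda^\theta t$. Bounds of the same kind are proved in \cite{FLO} on $\R^d$, and in \cite{CCL} on Lipschitz domains for $\alpha=2$. For linear equations driven by diffusions on unbounded spaces, moment Lyapunov exponents of real order are shown to exist in \cite{BCCK}, and they are computed on the line in \cite{GL}. The question of exact exponents for asymptotically linear $\sigma$ was raised in \cite{JKM}. For $\alpha=p=2$, white noise and linear $\sigma$, the whole-line analogue of \eqref{limit} can be read off from the explicit formula of Chen and Dalang \cite{CD}.

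Three ideas go into the proofs.
\begin{itemize}
\item Moments of non-integer order satisfy no closed equation. We nevertheless find an exact renewal equation for them. It combines a splitting in the manner of Nummelin \cite{Nummelin} with a version of Kingman's theorem \cite{Kingman96} that real powers $p\ge1$ of renewal sequences are renewal sequences; see \cite{SChen,DMS} for the matrix form of that theorem.
\item We find the motion of the Feynman--Kac path in those environments which carry the $p$th moment. For $\alpha=2$ it is a slow Brownian motion. For $\alpha<2$ the long jumps disappear, and the remaining ones are too short to move the path.
\item Under \eqref{dini}, the nonlinearity matters only during an initial time of order $\lambda^{-\theta}$. This initial layer produces $\Phi_p$.
\end{itemize}

Section 2 contains the basic estimates. Section 3 builds the renewal structure, and Section 4 uses it to study the path. The results above are proved in Sections 5 and 6, and Section 7 gives extensions and examples. From now on $p>1$ is fixed and $\gamma:=\gamma_p$. The letters $c$ and $C$ stand for positive constants which may change between occurrences and never depend on $\lambda$.

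\section{Preliminaries.}

The noise is defined on $\R\times\R^d$, with filtration $(\sF_t)$. We use $\E$ for the noise and $\bE$ for the path $X$. The norm of $L^k(\Omega)$ is $\|\cdot\|_k$, that of $L^k(\R^d)$ is $\|\cdot\|_{L^k}$, and
\[
\la g,h\ra:=\int gh\,\d y,\qquad\|g\|_f^2:=\la g,f*g\ra,\qquad\tn h:=\sup_y\|h(y)\|_p .
\]
The letter $Q$ runs over the cubes $y_Q+Q_0$, where $y_Q\in\mathbf Z^d$ and $Q_0:=[0,1)^d$. For $g\ge0$ we put $g(Q):=\int_Qg$ and $[g]^p:=\sum_Qg(Q)^p$. A random field is called stationary if its law is invariant under spatial translations.

Let $\hp_t$ and $P_t$ be the density and the semigroup of $X$. Let $\hp^O_t\le\hp_t$ and $P^O_t$ be those of $X$ killed outside an open set $O$. We have
\begin{equation}\label{bridge}
\hp_r(x-y)\,\hp_s(y-x')\le C(r\wedge s)^{-d/\alpha}\,\hp_{r+s}(x-x').
\end{equation}
For $\alpha=2$ this is a direct computation. For $\alpha<2$, the estimate $\hp_t(x)\asymp t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$ shows that the smaller factor on the left is at most $C\hp_{r+s}(x-x')$. If a probability density is bounded by $K$, then its convolution with $f$ is bounded by $CK^{\beta/d}$. Hence, for $h\ge0$ and $0<q<r$,
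\begin{equation}\label{fbound}
\|\hp_{r-q}(x-\cdot)P_qh\|_f^2\le C\,(q\wedge(r-q))^{-\beta/\alpha}\,(P_rh(x))^2 .
\end{equation}

We next recall the partition functions of the continuum polymer; compare \cite{AKQ}. Let $\varphi_\delta$ be a Gaussian mollifier. For a square integrable functional $G$ of the path on $[s,t]$, started from $X_s=x$, set
\[
Z^x_{s,t}[G]:=\lim_{\delta\to0}\bE\big[G\,e^{H_\delta-\frac12\E H_\delta^2}\big],\qquad H_\delta:=\int_s^t\!\!\int\varphi_\delta(X_r-y)F(\d r\,\d y).
\]
The mixed moments of these approximations are expressed through exponentials of the variables $\int_s^t(f*\varphi_\delta*\varphi_{\delta'})(X_r-X'_r)\,\d r$, where $X$ and $X'$ are independent. These variables converge in probability to $I:=\int_s^tf(X_r-X'_r)\,\d r$, which is a local time when $f=\delta_0$. By Khas'minskii's lemma their exponential moments of every order are bounded, uniformly in $\delta,\delta'$ and the starting points. By \eqref{bridge} the same is true for bridges. So the limit exists in every $L^k(\Omega)$, and it has a version which is a random measure on paths. Using bridges, we also obtain a jointly measurable density $Z_{s,t}(x,y)$ for the endpoint. We omit $x$ when $x=0$. The Cauchy--Schwarz inequality gives
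\begin{equation}\label{Zmom}
\|Z_{0,t}[G]\|_k\le C_{k,t}(\bE G^2)^{1/2},\qquad\|Z_{0,t}(x,y)\|_k\le C_{k,t}\,\hp_t(x-y).
\end{equation}

We regard $Z_{s,t}$ as a kernel acting on both sides, with $Z_{s,s}$ the identity. Then $Z_{r,t}=Z_{r,s}Z_{s,t}$ and $\E Z_{s,t}=P_{t-s}$, and kernels over disjoint time intervals are independent. Their laws are invariant under translation, reflection and transposition. Moreover $Z_{s,t}(x,y)>0$ a.s. Indeed, a Cameron--Martin shift by a test function multiplies this variable by a factor which is bounded above and below. So the event that it vanishes has probability $0$ or $1$, and its mean is positive. Put
\[
W_{s,t}:=Z_{s,t}1,\qquad W_t:=W_{0,t}(0),\qquad g_t:=Z_{0,t}(0,\cdot).
\]

If $g\ge0$ and $h$ are independent random functions, Minkowski's inequality gives
\begin{equation}\label{mink}
\|\la g,h\ra\|_p\le\big\|\la g,\|h(\cdot)\|_p\ra\big\|_p\le\|\la g,1\ra\|_p\,\tn h .
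\end{equation}
If $h\ge0$ is stationary and independent of $Z_{0,1}$, then \eqref{Zmom} and $\sum_Q\sup_Q\hp_1<\infty$ give
\begin{equation}\label{smooth}
\|Z_{0,1}h(0)\|_p\le C\|P_1h(0)\|_p\le C\|h(Q_0)\|_p .
\end{equation}

We write $Z^{(l)}$ and $W^{(l)}$ when $F$ is replaced by $lF$. By scaling, $W_t^{(l)}$ has the law of $W_{l^\theta t}$. More generally, let $\Xi^l$ be a partition function in which the noise is multiplied by $l$ on one time interval. For $l\le l'$, we get $\Xi^l$ from $\Xi^{l'}$ by multiplying the $n$th chaos in that part of the noise by $(l/l')^n$. As observed by L\^e \cite{Le}, Nelson's hypercontractivity then gives, conditionally on all other randomness,
\begin{equation}\label{nelson}
\|\Xi^l\|_k\le\|\Xi^{l'}\|_{k'}\qquad\text{when}\quad k'-1=(l/l')^2(k-1).
\end{equation}

We shall view nonlinear equations as linear ones with a random coefficient. For a bounded predictable field $\kappa$, consider
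\begin{equation}\label{lin}
w_t(x)=P^O_{t-s}w_s(x)+\int_s^t\!\!\int\hp^O_{t-q}(x,y)\,\kappa_q(y)w_q(y)\,F(\d q\,\d y),\qquad t>s.
\end{equation}
Here $w_s$ is $\sF_s$-measurable, and its moments of each order are bounded in space. Constants below may depend on the bound for $\kappa$, but not on $O$ or $s$. Part (i) of the next lemma is an estimate of the type found in \cite{CD}.

\begin{lemma}\label{short}
\begin{itemize}
\item[(i)] For $k\ge2$ and $0<r\le S$, we have $\E[|w_{s+r}(x)|^k\,|\,\sF_s]^{1/k}\le C_{k,S}P_r|w_s|(x)$.
\item[(ii)] Let $\tilde w$ solve \eqref{lin} with coefficient $\tilde\kappa$ and $\tilde w_s=w_s$. Suppose that $|(\tilde\kappa-\kappa)w|\le\omega|w|+\zeta$ on $[s,s+1]$, where $\omega$ is a constant and $\|\zeta_q(y)\|_{2p}\le K$. Then
\[
\tn{\tilde w_{s+1}-w_{s+1}}\le C\big(\omega\,\tn{P_1|w_s|}+K\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $\sF_s$ and put $J_r:=P_r|w_s|$. Give predictable fields $\Xi$ the norm
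\[
\sup_{0<r\le S}\sup_y\,e^{-br}\|\Xi_{s+r}(y)\|_k/J_r(y).
\]
By the Burkholder and Minkowski inequalities and \eqref{fbound}, the square of the operator norm of the stochastic convolution is at most
\[
C\sup_{r\le S}\int_0^r(q\wedge(r-q))^{-\beta/\alpha}e^{-2b(r-q)}\,\d q .
\]
This tends to $0$ as $b\to\infty$. So the Picard series converges in this norm, which proves (i).

The difference $\tilde w-w$ starts from zero and has integrand $\tilde\kappa(\tilde w-w)+(\tilde\kappa-\kappa)w$. Split the last term into two parts, bounded by $\omega|w|$ and by $\zeta$, and take $k=2p$. Estimate the response to the first part in the norm above, and the response to the second in the unconditional norm with $J\equiv1$. This proves (ii).
\end{proof}

The comparison in the following lemma uses the interpolation argument of \cite{Kahane,CFG}; see also \cite{JKM}.

\begin{lemma}\label{compare}
\begin{itemize}
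\item[(i)] If $w_s\ge0$, then $w\ge0$.
\item[(ii)] If $\kappa\equiv1$, then $w_{s+r}(x)$ has the law of $Z^x_{0,r}[h(X_r);\tau_O>r]$, where $h$ is a copy of $w_s$ independent of $F$. If $\kappa$ is a nonrandom step function of time, the same holds with the noise multiplied by the time reversal of $\kappa$.
\item[(iii)] Let $w_s\ge0$. Let $w^l$ have the same initial value and a nonrandom step function $l(\cdot)\ge0$ of time as its coefficient. If $0\le\kappa\le l$, then $\E w_t(x)^p\le\E w^l_t(x)^p$. If $\kappa\ge l$, the inequality is reversed.
\end{itemize}
\end{lemma}

\begin{proof}
Given a path $X$, let $\mathcal M_r(X)$, $s\le r\le t$, be the stochastic exponential of the martingale $\int_s^r\!\int\varphi_\delta(X_{t-q}-y)\kappa_q(y)F(\d q\,\d y)$. Set
\[
w^\delta_t(x):=\bE^x[w_s(X_{t-s})\mathcal M_t(X);\ \tau_O>t-s].
\]
Its moments are bounded uniformly in $\delta$ and $x$, as in \eqref{Zmom}. By It\^o's formula and the Markov property, $w^\delta$ satisfies \eqref{lin} with $\hp^O_{t-q}(x,\cdot)w_q$ replaced by $\varphi_\delta*(\hp^O_{t-q}(x,\cdot)w^\delta_q)$.

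We claim that $w^\delta_t(x)\to w_t(x)$ in $L^2(\Omega)$, and hence in every $L^k(\Omega)$. Let $r_0:=2d/(2d-\beta)\in(1,2]$. The Hardy--Littlewood--Sobolev inequality gives $\|\cdot\|_f\le C\|\cdot\|_{L^{r_0}}$, and this is trivial for white noise. Also $\E\|\hp^O_{t-q}(x,\cdot)w_q\|^2_{L^{r_0}}\le C(t-q)^{-\beta/\alpha}$. So by dominated convergence, mollifying $\hp^O_{t-q}(x,\cdot)w_q$ changes the integral in \eqref{lin} by $o(1)$ in $L^2(\Omega)$. Mollification contracts $\|\cdot\|_f$. By Fatou's lemma, the bounded function $e_t(x):=\limsup\|w^\delta_t(x)-w_t(x)\|_2$, taken along any sequence $\delta\to0$, therefore satisfies
\[
e_t(x)^2\le C\int_s^t\|\hp_{t-q}(x-\cdot)e_q\|_f^2\,\d q .
\]
Iteration gives $e=0$. This proves (i), and (ii) follows by reversing time.

For (iii), fix $\delta$ and condition on $\sF_s$. By the law of large numbers, we may replace $\bE^x$ by an average over finitely many fixed paths $X^i$. Write $\mathcal M^i$ for their exponentials, $\mathcal M^{l,i}$ for the exponentials with coefficient $l$, and $c_i\ge0$ for the weights. For $\eta>0$ and $y_i\ge0$, put
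\[
\Psi(r,y):=\E\Big(\eta+\sum_ic_iy_i\,\mathcal M^{l,i}_t/\mathcal M^{l,i}_r\Big)^p .
\]
This function solves the backward equation of the diffusion $(\mathcal M^{l,i})_i$, and $\partial_i\partial_j\Psi\ge0$ for all $i,j$. Since $f\ge0$, each bracket $\d\la\log\mathcal M^i,\log\mathcal M^j\ra_r$ is nondecreasing in $\kappa\ge0$. By It\^o's formula, $\Psi(r,(\mathcal M^i_r)_i)$ is a supermartingale if $0\le\kappa\le l$, and a submartingale if $\kappa\ge l$. Compare $r=s$ with $r=t$, and pass to the limit in $\eta$, the number of paths and $\delta$.
\end{proof}

In particular $m(t)=\E W_t^p$. The last lemma of this section says that the moment can grow only while the endpoint density is concentrated. For the analogous principle behind the free energy, see \cite{CSY}.

\begin{lemma}\label{dust}
The limit $\gamma$ exists, $0<\gamma<\infty$, and $m(t)\ge e^{\gamma t}$. For nonrandom $g\ge0$ and integers $n\ge0$,
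\begin{align}
\E\la g,W_{0,n}\ra^p&\le e^{\gamma n/2}\|g\|_{L^1}^p+C\sum_{j<n}e^{\gamma(n-j)/2}\,\E[gZ_{0,j}]^p,\label{dust1}\\
\E[gZ_{0,n}]^p&\le\E\|gZ_{0,n}\|_{L^p}^p\le m(n)\|g\|^p_{L^p}.\label{Lp}
\end{align}
\end{lemma}

\begin{proof}
The function $m$ is nondecreasing because $W_t$ is a martingale, and it is submultiplicative by \eqref{mink}. Hence $\gamma$ exists and equals $\inf_tt^{-1}\log m(t)$. By \cite[Theorems 1.1 and 1.5]{FLO}, $\E W_t^2\ge ce^{ct}$ for large $t$. This gives $\gamma>0$ when $p\ge2$. When $p<2$, use in addition $\|W_t^{(l)}\|_2\le\|W_t\|_p$ for $l^2=p-1$, which is \eqref{nelson}.

The covariance of $W_{0,1}(0)$ and $W_{0,1}(x)$ is $\bE e^I-1$, where $\bE I=\int_0^1f*\hp_{2r}(x)\,\d r$. By uniform integrability it tends to $0$ as $|x|\to\infty$. So if $\|g\|_{L^1}=1$ and $[g]$ is small, then $\la g,W_{0,1}\ra$ has mean one, small variance and bounded $2p$th moment. Hence its $p$th moment is at most $e^{\gamma/2}$ when $[g]\le c$. In any case that moment is at most $m(1)$. By homogeneity,
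\[
\E\la g,W_{0,1}\ra^p\le e^{\gamma/2}\|g\|_{L^1}^p+C[g]^p\qquad\text{for all }g\ge0 .
\]
Iterating this gives \eqref{dust1}.

For \eqref{Lp}, write $Z=Z_{0,n}$. Jensen's inequality gives $(gZ)^p\le(1Z)^{p-1}(g^pZ)$. The kernel $\E[(1Z)(y)^{p-1}Z(x,y)]$ depends only on $x-y$, and its integral is $m(n)$.
\end{proof}

\section{A renewal structure for real moments.}

In this section $i,j,l,n,L$ and $N$ are integers. Define
\begin{align*}
a_{n,Q}(x)&:=\sup\big\{c\ge0:\ |\{y\in Q:Z_{n-1,n-1/2}(x,y)\ge c\}|\ge2/3\big\},\\
b_{n,Q}(y)&:=\tfrac13\sup\big\{c\ge0:\ |\{x\in Q:Z_{n-1/2,n}(x,y)\ge c\}|\ge2/3\big\}.
\end{align*}
These functions are a.s.\ positive almost everywhere. The first depends on the noise in $[n-1,n-\frac12]$, and the second on the noise in $[n-\frac12,n]$. Two subsets of $Q$ of measure $2/3$ meet in measure at least $1/3$, so
\begin{equation}\label{split}
Z_{n-1,n}(x,y)\ge\sum_Qa_{n,Q}(x)\,b_{n,Q}(y).
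\end{equation}
Also $\sum_Qa_{n,Q}\le\frac32W_{n-1,n-1/2}$ and $b_{n,Q}\le1_QZ_{n-1/2,n}$. In particular $\la b_{n,Q},1\ra$ has moments of all orders.

Let $i\le j$, and let $g,h\ge0$ satisfy $\la g,Z_{i,j}h\ra<\infty$. Put
\[
\nu_{i,j}(g,h):=\sum_{k\ge0}(-1)^k\sum\Big(\la g,Z_{i,l_1-1}a_{l_1,Q_1}\ra\la b_{l_1,Q_1},Z_{l_1,l_2-1}a_{l_2,Q_2}\ra\cdots\la b_{l_k,Q_k},Z_{l_k,j}h\ra\Big)^p .
\]
The inner sum is over $i<l_1<\dots<l_k\le j$ and all cubes $Q_1,\dots,Q_k$, and the term $k=0$ is $\la g,Z_{i,j}h\ra^p$. The sum converges absolutely by \eqref{split}. For integer $p$ it is the weight of $p$ paths which never all use the same term of \eqref{split}. Sorting the terms by $l_1$, or by $l_k$, we get for $i\le n\le j$
\begin{align}
\nu_{n,j}(gZ_{i,n},h)&=\nu_{i,j}(g,h)+\sum_{i<l\le n}\sum_Q\la g,Z_{i,l-1}a_{l,Q}\ra^p\,\nu_{l,j}(b_{l,Q},h),\label{last}\\
\nu_{i,n}(g,Z_{n,j}h)&=\nu_{i,j}(g,h)+\sum_{n<l\le j}\sum_Q\nu_{i,l-1}(g,a_{l,Q})\,\la b_{l,Q},Z_{l,j}h\ra^p.\label{first}
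\end{align}
The left side equals $\la g,Z_{i,j}h\ra^p$ when $n=j$ in \eqref{last}, and when $n=i$ in \eqref{first}. In each product the two factors use the noise on opposite sides of time $l-\frac12$.

The next lemma holds for each realisation of the noise. Its first assertion is a form of the theorems in \cite{Kingman96,SChen,DMS}. We also need monotonicity, and one argument gives both.

\begin{lemma}\label{positive}
The quantity $\nu_{i,j}(g,h)$ is nonnegative, and it is nondecreasing in $g$ and in $h$. The difference $\la g,Z_{i,j}h\ra^p-\nu_{i,j}(g,h)$ is also nondecreasing in $g$.
\end{lemma}

\begin{proof}
Fix $j$ and $h$, and write $\nu_i(g):=\nu_{i,j}(g,h)$. We use downward induction on $i$, starting from $\nu_j(g)=\la g,h\ra^p$. Suppose that $\nu_l\ge0$ for $i\le l\le j$. By \eqref{last} with $n=j$,
\[
\la g,Z_{i,j}h\ra^p=\nu_i(g)+\Psi(g)^p,
\]
where $\Psi(g)$ is a weighted $\ell^p$ norm of positive linear functionals of $g$. Thus $\Psi$ is nondecreasing and subadditive. Minkowski's inequality in $\R^2$ gives
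\[
\big(\nu_i(g)^{1/p}+\nu_i(g')^{1/p}\big)^p+\Psi(g+g')^p\le\la g+g',Z_{i,j}h\ra^p .
\]
So $\nu_i^{1/p}$ is superadditive. Hence $\nu_i$ is superadditive and nondecreasing. By \eqref{last} and homogeneity,
\[
\nu_{i-1}(g)=\nu_i(gZ_{i-1,i})-\sum_Q\nu_i\big(\la g,a_{i,Q}\ra\,b_{i,Q}\big).
\]
This is nonnegative, because $gZ_{i-1,i}\ge\sum_Q\la g,a_{i,Q}\ra b_{i,Q}$. The induction is complete. Monotonicity in $h$ follows by transposing all the kernels.
\end{proof}

Write $b:=b_{0,Q_0}$. Set $U_0:=1$ and
\begin{align*}
U_n&:=e^{-\gamma n}\sum_Q\E\la b,Z_{0,n-1}a_{n,Q}\ra^p,& M_n&:=e^{-\gamma n}\E\la b,W_{0,n}\ra^p,\\
k_n&:=e^{-\gamma n}\sum_Q\E\nu_{0,n-1}(b,a_{n,Q}),& r_n&:=e^{-\gamma n}\E\nu_{0,n}(b,1),\\
k'_n&:=e^{-\gamma n}\sum_Q\E\nu_{1,n-1}(g_1,a_{n,Q}),& r'_n&:=e^{-\gamma n}\E\nu_{1,n}(g_1,1).
\end{align*}
All these numbers are nonnegative. Taking expectations in \eqref{last} and \eqref{first}, we obtain
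\begin{equation}\label{renewal}
U_n=\sum_{l=0}^{n-1}U_lk_{n-l},\qquad M_n=\sum_{l=0}^nU_lr_{n-l},\qquad e^{-\gamma n}m(n)=r'_n+\sum_{l=2}^nk'_lM_{n-l}.
\end{equation}

\begin{proposition}\label{prop:renewal}
We have $e^{\gamma t}\le m(t)\le Ce^{\gamma t}$ for all $t\ge0$, and $c\le M_n\le C$. The sequence $U_n$ has a limit $U_\infty>0$. Moreover $\sum_n(nk_n+r_n+k'_n)<\infty$ and $r'_n\to0$.
\end{proposition}

\begin{proof}
By \eqref{mink}, $U_n$ and $M_n$ are at most $Ce^{-\gamma n}m(n)$, so $\limsup U_n^{1/n}\le1$. Since $k_n\ge0$, the first equation in \eqref{renewal} gives $U_{n+n'}\ge U_nU_{n'}$. Therefore $U_n\le1$ for all $n$, and this forces $\sum k_n\le1$.

The functions $P_1\E b$ and $P_1\E a_{n,Q_0}$ are bounded below on $Q_0$. Conditional Jensen's inequality thus gives
\[
e^{\gamma n}M_n\ge c\,\E W_{1,n}(Q_0)^p\ge c\,m(n),\qquad e^{\gamma j}U_{j+2}\ge c\,\E[bZ_{0,j}]^p,
\]
where \eqref{smooth} was used in the first chain. Together with \eqref{dust1}, this yields
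\[
1\le e^{-\gamma n}m(n)\le CM_n\le Ce^{-\gamma n/2}+C\sum_{j<n}e^{-\gamma(n-j)/2}\,U_{j+2}.
\]
So $m$ and $M_n$ satisfy the stated bounds, and $U_n$ does not tend to $0$.

Since $k_1=U_1>0$, the renewal theorem \cite[Chapter XIII]{Feller} applies. It says that $U_n\to1/\sum nk_n$ if $\sum k_n=1$, and that $U_n\to0$ if $\sum k_n<1$. Hence $\sum nk_n<\infty$ and $U_\infty>0$. The other two equations in \eqref{renewal} now show that $\sum r_n$ and $\sum k'_n$ are finite.

Finally let $g':=g_1\wedge Kb_{1,Q_0}$. By Lemma \ref{positive}, H\"older's inequality and \eqref{mink},
\[
r'_n\le K^pr_{n-1}+e^{-\gamma n}\E\big(\la g_1,W_{1,n}\ra^p-\la g',W_{1,n}\ra^p\big)\le K^pr_{n-1}+C\|\la g_1-g',1\ra\|_p .
\]
Let $n\to\infty$ and then $K\to\infty$, and recall that $b_{1,Q_0}>0$.
\end{proof}

Combining this with Lemma \ref{dust}, and using monotonicity in $t$, we get for real $t\ge0$ and nonrandom $g\ge0$
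\begin{equation}\label{dust2}
\|\la g,W_{0,t}\ra\|_p\le Ce^{\gamma t/2p}\|g\|_{L^1}+Ce^{\gamma t/p}\|g\|_{L^p}.
\end{equation}

We can now separate the past of the path from its future. Let $1\le n<j\le N$, and let $A$ be a functional of the path on $[0,n]$ with $0\le A\le1$. Write $g^A\le g_n$ for the density of $Z_{0,n}[A;X_n\in\d y]$. Call a random function $h$ \emph{admissible} if $0\le h\le W_{j,N}$ and $h$ is independent of the noise before time $j$. Put
\[
w_A(l,Q):=e^{-\gamma l}\E\nu_{n,l-1}(g^A,a_{l,Q}),\qquad H_h(l,Q):=e^{-\gamma(N-l)}\E\la b_{l,Q},Z_{l,j}h\ra^p\le C .
\]

\begin{proposition}\label{cut}
There is a sequence $\eta_L\downarrow0$, independent of $n,j,N,A$ and $h$, for which the following hold.
\begin{itemize}
\item[(i)] We have $\sum_{l>n}\sum_Qw_A(l,Q)\le C$. For admissible $h$ and $L\le j-n$,
\[
0\le e^{-\gamma N}\E Z_{0,j}[A\,h(X_j)]^p-\sum_{n<l\le n+L}\sum_Qw_A(l,Q)H_h(l,Q)\le\eta_L .
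\]
\item[(ii)] If $h$ is admissible and stationary, there is a number $\chi(h)\le C$ with $|H_h(l,Q)-\chi(h)|\le\eta_{j-l}$. When $j=N$, this number depends only on the law of $h$.
\item[(iii)] Let $h$ and $h^Q$ be admissible and vary along a sequence in which $j-l$ stays bounded. Suppose that $\sup_Qe^{-\gamma(N-j)/p}\|(h-h^Q)(y_Q+y)\|_p\to0$ for each $y$. Then $H_h(l,Q)-H_{h^Q}(l,Q)\to0$, uniformly in $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
For $l\le i\le N$, identity \eqref{first} gives
\[
R(l,i):=e^{-\gamma(N-l)}\E\nu_{l,i}(b_{l,Q},W_{i,N})\le r_{N-l}+C\sum_{q>i-l}k_q .
\]
Consequently
\begin{equation}\label{tail}
\sum_{l\le i-L}R(l,i)\le\sum_{q\ge L}(r_q+Cqk_q),
\end{equation}
which is finite and tends to $0$ as $L\to\infty$.

By \eqref{first}, the difference in (i) equals $e^{-\gamma N}\E\nu_{n,n+L}(g^A,Z_{n+L,j}h)$. By Lemma \ref{positive} it is nonnegative, and it can only increase if we replace the two arguments by $g_n$ and $W_{n+L,N}$. Expand the result by \eqref{last} with $i=1$, and expand the first term of that expansion by \eqref{first}. Since $\sum_Q\E\la g_{l-1},a_{l,Q}\ra^p\le Ce^{\gamma l}$, we get the bound
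\[
r'_N+C\sum_{q>n+L}k'_q+C\sum_{l\le n}R(l,n+L).
\]
This is uniformly small for large $L$, by Proposition \ref{prop:renewal} and \eqref{tail}. The bound on $\sum w_A$ follows by taking $h=1$ and $j=N=n+L$, because then $H_h(l,Q)=M_{N-l}\ge c$.

For (ii), put $s_i:=e^{-\gamma(N-i)}\E\nu_{i,j}(b_{i,Q},h)$ for $i\le j$. This does not depend on $Q$, and $s_i\le R(i,j)$. By \eqref{last}, $H_h(l,Q)=\sum_{i=l}^jU_{i-l}\,s_i$. In view of \eqref{tail}, we can take $\chi(h):=U_\infty\sum_{i\le j}s_i$.

For (iii), apply the first inequality of \eqref{mink} to $\la b_{l,Q}Z_{l,j},h-h^Q\ra$, and use translation invariance and dominated convergence.
\end{proof}

For a nonnegative functional $G$ of the path on $[0,N]$, write
\[
\Pi_N(G):=\E Z_{0,N}[G]^p/m(N).
\]

\begin{corollary}\label{cor:cut}
\begin{itemize}
\item[(i)] Let $h\ge0$ be stationary and independent of $F$, with $\tn h<\infty$. Then
\[
\Lambda(h):=\lim_{N\to\infty}e^{-\gamma N}\E(Z_{0,N}h(0))^p
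\]
exists. It satisfies $|\Lambda(h)^{1/p}-\Lambda(h')^{1/p}|\le C\tn{h-h'}$ and $\Lambda(h)^{1/p}\ge c\tn{P_1h}$. There is a constant $c_*>0$ such that $\chi(h)=c_*\Lambda(h)$ when $h\le1$ and $j=N$.
\item[(ii)] If $0\le B\le1$ depends only on the increments of the path on $[n+2L,N]$, then
\[
|\Pi_N(AB)-\Pi_N(A)\Pi_N(B)|\le C\eta_L .
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $h\le1$, Proposition \ref{cut} with $n=1$, $A=1$ and $j=N$ shows that $\Lambda(h)$ exists and equals $\chi(h)\sum k'_l$. The sum is positive because $\Lambda(1)\ge1$. By \eqref{mink}, the maps $h\mapsto e^{-\gamma N/p}\|Z_{0,N}h(0)\|_p$ are uniformly Lipschitz for $\tn\cdot$. So the general case follows by truncation.

Conditional Jensen's inequality gives
\[
\E(Z_{0,N+1}h(0))^p\ge\E\la g_N,P_1h\ra^p\ge c\,\E[g_N]^p\;\E h(Q_0)^p .
\]
By \eqref{dust1} applied to $g_1$, and since $m(N)\ge e^{\gamma N}$, we have $\limsup e^{-\gamma N}\E[g_N]^p>0$. The lower bound on $\Lambda$ now follows from \eqref{smooth}.

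For (ii), take $j=n+2L$ and $h(y)=Z^y_{j,N}[B]$, which is admissible and stationary. Then $e^{-\gamma N}\E Z_{0,N}[AB]^p$ is within $C\eta_L$ of $\chi(h)\sum_{l\le n+L}\sum_Qw_A(l,Q)$. This is a bounded function of $B$ times a bounded function of $A$. Compare the four pairs $(A,B)$, $(1,1)$, $(A,1)$ and $(1,B)$.
\end{proof}

\section{The motion of the path.}

Let $\mathrm Q_N$ be the law of the noise tilted by $W_N^p/m(N)$. Let $\mu_N:=Z_{0,N}[\,\cdot\,]/W_N$ be the polymer measure, and let $\bar\mu_N$ be its mean under $\mathrm Q_N$. Then $\Pi_N(G)$ is the $\mathrm Q_N$-mean of $\mu_N(G)^p$, and so
\begin{equation}\label{jensen}
\bar\mu_N(G)^p\le\Pi_N(G)\le\bar\mu_N(G^p).
\end{equation}
For $0\le r\le1$, put $X^N_r:=N^{-1/\alpha}X_{Nr}$. Let $Y\equiv0$ if $\alpha<2$, and let $Y_r:=X_{r/p}$ if $\alpha=2$.

\begin{proposition}\label{motion}
Under $\mathrm Q_N$, the $\mu_N$-law of $X^N$ converges in distribution to the random Dirac mass $\delta_Y$, paths being given the uniform distance.
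\end{proposition}

By the continuous mapping theorem, this has the following consequence. Let $G_N\ge0$ be uniformly bounded. Suppose that $G_N(y_N)\to G(y)$ for almost every path $y$ of $Y$ and all $y_N\to y$. Then
\begin{equation}\label{cmt}
\Pi_N(G_N(X^N))\to\bE\,G(Y)^p .
\end{equation}

\begin{proof}[Proof for $\alpha=2$]
Let $\xi$ be an $\R^d$-valued step function on $[0,1]$. The weight $\exp(\int\xi\cdot\d X^N-\int|\xi|^2)$ adds a nonrandom drift to the path. The law of the noise is invariant under time-dependent translations of space. Therefore
\begin{equation}\label{shear}
\Pi_N\big(e^{\int\xi\cdot\d X^N}\big)=e^{p\int|\xi|^2}.
\end{equation}
By \eqref{jensen}, $X^N$ has uniformly sub-Gaussian increments under $\bar\mu_N$. So its $\bar\mu_N$-laws are tight in $C([0,1];\R^d)$, and hence its $\mu_N$-laws are tight as random measures. Let $\mu$ be a limit point.

Fix $r\in(0,1)$. Let $\psi_1:\R^d\to(0,\frac12)$ be a Lipschitz, strictly increasing function of one coordinate, and put $\psi_2:=(1-\psi_1^p)^{1/p}$. We apply Proposition \ref{cut} with $A=1$, $n=\lfloor rN\rfloor$, $j=n+L$ and $h_i:=\psi_i(\cdot/\sqrt N)W_{j,N}$. Part (iii) allows us to freeze $\psi_i$ at $y_Q/\sqrt N$. So $H_{h_1}+H_{h_2}=H_{W_{j,N}}+o(1)$, uniformly in $n<l\le j$ and $Q$. Part (i) then gives
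\[
\Pi_N\big(\psi_1(X^N_{j/N})\big)+\Pi_N\big(\psi_2(X^N_{j/N})\big)\ge1-\eta_L-o(1).
\]
Let $N\to\infty$ and then $L\to\infty$. We find that $\mu(\psi_1(y_r))^p+\mu(\psi_2(y_r))^p$ has mean at least $1$. By Jensen's inequality this variable is at most $1$, with equality only if $\psi_1(y_r)$ is $\mu$-a.s.\ constant. Using every coordinate and every rational $r$, we conclude that $\mu=\delta_{Y'}$ for some random path $Y'$.

Identity \eqref{shear} for $2\xi$ gives the uniform integrability needed to pass to the limit in \eqref{shear}. Hence $e^{p\int\xi\cdot\d Y'}$ has mean $e^{p\int|\xi|^2}$ for all $\xi$. So $Y'$ has the law of $Y$.
\end{proof}

For the rest of this section $\alpha<2$. For a functional $G\ge0$ of the increments on an interval of length $n$, put
\[
\pi_n(G):=e^{-\gamma n/p}\|Z_{0,n}[G]\|_p .
\]
This is monotone, homogeneous and subadditive in $G$. Also $\bar\mu_n(G)\le\pi_n(G)\le C\,\Pi_n(G)^{1/p}$. By \eqref{mink}, for functionals on consecutive intervals,
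\begin{equation}\label{submult}
\pi_{n+n'}(GG')\le\pi_n(G)\,\pi_{n'}(G').
\end{equation}
Let $\sN_\rho$ be the number of jumps longer than $\rho$. Let $X^{(\rho)}$ be the path with these jumps removed, and set
\[
S(n,\rho):=\pi_n\Big(\sup_{r\le n}|X^{(\rho)}_r|^2\Big).
\]
For $\rho\ge1$ we have $\bE\sup_{r\le n}|X^{(\rho)}_r|^4\le C_n\rho^{4-\alpha}$. So \eqref{Zmom} gives
\begin{equation}\label{crude}
S(n,\rho)\le C_n\,\rho^{2-\alpha/2}.
\end{equation}

\begin{lemma}\label{jumps}
We have $\pi_N(\sN_\rho^2)\le C(1+N\rho^{-\alpha})^2$ and $\pi_N(\sN_\rho)\le C\rho^{-\alpha}\big(1+N\rho^{-d(p-1)/p}\big)$.
\end{lemma}

\begin{proof}
Let $J_\rho(y)=c|y|^{-d-\alpha}1_{\{|y|>\rho\}}$ be the L\'evy density of the long jumps. Mecke's formula for Poisson processes writes $Z_{0,N}[\sN_\rho]$ and $Z_{0,N}[\sN_\rho(\sN_\rho-1)]$ as a single and a double integral against $J_\rho(y)\,\d y\,\d r$. The integrands are the partition functions of the path with one or two prescribed jumps added. Adding a prescribed jump amounts to translating the later noise, so each integrand has the law of $W_N$. This proves the first bound.

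The single integral is
\[
Z_{0,N}[\sN_\rho]=\int_0^N\la g_r*J_\rho,W_{r,N}\ra\,\d r .
\]
Apply \eqref{dust2} conditionally on $g_r$, and then Young's inequality. The $L^p(\Omega)$ norm of the integrand is at most
\[
Ce^{\gamma N/p}\big(e^{-\gamma(N-r)/2p}\|J_\rho\|_{L^1}+\|J_\rho\|_{L^p}\big).
\]
Since $\|J_\rho\|_{L^1}=c\rho^{-\alpha}$ and $\|J_\rho\|_{L^p}=c\rho^{-\alpha-d(p-1)/p}$, the second bound follows.
\end{proof}

\begin{lemma}\label{blocks}
There is a constant $C$ with the following property. Let $k\ge2$ be an integer, $n:=\lfloor N/k\rfloor$ and $\rho:=n^{1/\alpha}$. Then for all $N\ge N_0(k)$,
\[
S(N,\rho)\le Ck(\log k)^2\big(S(n,\rho)+\rho^2\big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be one coordinate of $X^{(\rho)}$, divided by $(S(n,\rho)+\rho^2)^{1/2}$. The integer $L=L(k)$ will be chosen below. For $1\le i\le k$, put
\[
\Theta_i:=\sup_{(i-1)n\le r\le in}|\xi_r-\xi_{(i-1)n}| .
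\]
Let $\Delta_i$ be $\xi_{in-2L}-\xi_{(i-1)n}$ if this has modulus at most $\sqrt k$, and let $\Delta_i:=0$ otherwise. Put $\Sigma:=\max_j|\sum_{i\le j}\Delta_i|$. Then
\[
\sup_{r\le N}|\xi_r|\le\Sigma+\sum_i\Theta_i1_{\{\Theta_i>\sqrt k\}}+\max_i\Theta_i+\Theta',
\]
where $\Theta'$ is the sum of the oscillations of $\xi$ on the intervals $[in-2L,in]$ and $[kn,N]$. We bound $\pi_N$ of the square of each of the four terms.

By \eqref{submult} and \eqref{crude}, $\pi_N(\Theta'^2)\to0$ as $N\to\infty$ for fixed $k$ and $L$. Next, $\pi_N(\Theta_i^2)\le C$, so $\pi_N(\max_i\Theta_i^2)\le Ck$. For $i\ne i'$, \eqref{submult} gives
\[
\pi_N\big(\Theta_i1_{\{\Theta_i>\sqrt k\}}\Theta_{i'}1_{\{\Theta_{i'}>\sqrt k\}}\big)\le k^{-1}\pi_N(\Theta_i^2\Theta_{i'}^2)\le C/k .
\]
So the second term also contributes at most $Ck$.

It remains to treat $\Sigma$. Fix a sign and put $G_i:=e^{\pm\Delta_i/\sqrt k}\le e$. The measure $\bar\mu_N$ is invariant under $X\mapsto-X$. So by \eqref{jensen},
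\[
\Pi_N(G_i)\le\bar\mu_N\big(\cosh(p\Delta_i/\sqrt k)\big)\le1+C\bar\mu_N(\Theta_i^2)/k\le1+C/k .
\]
Repeated use of Corollary \ref{cor:cut}(ii) gives
\[
\Pi_N(G_1\cdots G_j)\le(1+C/k)^k+C_k\eta_L\le C\qquad\text{for }j\le k,
\]
provided that $L=L(k)$ is large. Summing over $j$ and the two signs, we get $\pi_N(e^{\Sigma/\sqrt k})\le Ck$. Since $s^2\le4(\log k)^2+Ce^s/k$ for all $s\ge0$, it follows that $\pi_N(\Sigma^2)\le Ck(\log k)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{motion} for $\alpha<2$]
Put $s_N:=N^{-2/\alpha}S(N,N^{1/\alpha})$, and let $k,n,\rho$ be as in Lemma \ref{blocks}. The jumps with length in $(\rho,N^{1/\alpha}]$ move the path by at most $N^{1/\alpha}\sN_\rho$. So the two lemmas give
\[
s_N\le Ck^{1-2/\alpha}(\log k)^2(s_n+1)+Ck^2\qquad\text{for }N\ge N_0(k).
\]
Because $\alpha<2$, the coefficient of $s_n$ is at most $\frac12$ for some $k$. Hence $(s_N)$ is bounded.

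Now take any $k\ge2$ and $\delta>0$. For large $N$,
\[
\bar\mu_N\Big(\sup_{r\le1}|X^N_r|>\delta\Big)\le\pi_N(\sN_\rho)+\frac{S(N,\rho)}{\delta^2N^{2/\alpha}}\le\pi_N(\sN_\rho)+C\delta^{-2}k^{1-2/\alpha}(\log k)^2 .
\]
By Lemma \ref{jumps}, $\pi_N(\sN_\rho)\to0$ as $N\to\infty$. Letting $k\to\infty$ afterwards completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor:energy}.}

Replacing $(\lambda,\sigma)$ by $(\ell\lambda,\sigma/\ell)$, we may assume that $\ell=1$. Fix $t>0$ and $x\in D$, and put
\[
\ve:=\lambda^{-2/(\alpha-\beta)},\qquad T:=\lambda^\theta t,\qquad O:=(D-x)/\ve,\qquad v_s(y):=u_{\ve^\alpha s}(x+\ve y).
\]
Then $u_t(x)=v_T(0)$. The field $v$ solves \eqref{spde} on $O$ with $\lambda=1$, for a noise with the same law as $F$. So it solves \eqref{lin} with $\kappa:=\sigma(v)/v$, where we put $\kappa:=\sigma(1)$ on $\{v=0\}$. By Lemma \ref{compare}, $v\ge0$, and hence $\kappa\ge l_\sigma$. The same remarks apply to $V^z$, with $O=\R^d$.

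Let $v^s$ be the field which equals $v$ up to time $s$ and solves \eqref{lin} with $\kappa\equiv1$ afterwards. By Lemma \ref{compare}(ii), \eqref{mink} and Proposition \ref{prop:renewal}, every solution of \eqref{lin} with $\kappa\equiv1$ satisfies
\begin{equation}\label{propagate}
\tn{w_{s+r}}\le Ce^{\gamma r/p}\,\tn{w_s}.
\end{equation}
Applying $\Lambda$ to an independent copy of $V^z_s$, define
\[
\Phi^s(z):=e^{-\gamma s}\Lambda(V^z_s).
\]
The difference of two solutions of the nonlinear equation solves \eqref{lin} with a bounded coefficient. Hence $V^z_s$ is nondecreasing in $z$, and $\tn{V^z_s-V^{z'}_s}\le C_S|z-z'|$ for $s\le S$. So $\Phi^s$ is nondecreasing and continuous. Finally, write $\sT\phi:=\phi(x)$ if $\alpha<2$, and $\sT\phi:=P^D_{t/p}\phi(x)$ if $\alpha=2$.

The following proposition does not use \eqref{dini}.

\begin{proposition}\label{layer}
Let $u_0$ be continuous on $D$. Let $s=s(\lambda)\in[0,S]$ be such that $N:=T-s$ is an integer. Then
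\[
e^{-\gamma T}\,\E v^s_T(0)^p-\sT(\Phi^s\circ u_0)\to0\qquad\text{as }\lambda\to\infty .
\]
\end{proposition}

\begin{proof}
Almost every Brownian path either stays in $D$ up to a given time or leaves $\bar D$ before that time. Also $\ve^\alpha N\to t$. So for fixed $L\ge0$ and bounded continuous $\phi\ge0$, \eqref{cmt} gives
\begin{equation}\label{killed}
\Pi_N\big(\phi(x+\ve X_N)1_{\{\tau_O>N-2L\}}\big)\to\sT(\phi^p),\qquad\Pi_N\big(1_{\{N-2L<\tau_O\le N\}}\big)\to0 .
\end{equation}

The variable $v^s_T(0)$ has the law of $Z_{0,N}[v_s(X_N);\tau_O>N]$, with $v_s$ taken independent of $Z$. We make three reductions, measuring errors in the norm $e^{-\gamma N/p}\|\cdot\|_p$. First we replace $v_s$ and $V^z_s$ by their minima with a large constant $K$. Their $2p$th moments are bounded, so this costs at most $C/K$. Secondly we insert a factor $\psi(x+\ve X_N)$, where $\psi\in C_c(D)$ and $0\le\psi\le1$. By \eqref{killed}, the limiting cost is small when $\psi=1$ on a large compact subset of $D$. Thirdly we replace $1_{\{\tau_O>N\}}$ by $A:=1_{\{\tau_O>N-2L\}}$, which costs $o(1)$. Define
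\[
h(y):=\psi(x+\ve y)\,\frac{v_s(y)\wedge K}K,\qquad
\phi(x'):=\frac{\psi(x')}K\bigg(\frac{\Lambda(V_s^{u_0(x')}\wedge K)}{\Lambda(1)}\bigg)^{1/p},
\]
with $u_0:=0$ outside $D$. Both take values in $[0,1]$, and the functions $\phi$ are equicontinuous as $\lambda$ varies. It remains to show that
\begin{equation}\label{goal}
\limsup_{\lambda\to\infty}\big|e^{-\gamma N}\E Z_{0,N}[A\,h(X_N)]^p-\Lambda(1)\,\sT(\phi^p)\big|\le C\eta_L .
\end{equation}

We first check that $v$ is locally close to a stationary field. Take a sequence $\lambda\to\infty$ and cubes $Q$ such that $x_Q:=x+\ve y_Q$ stays in a compact subset of $D$. Put $z:=u_0(x_Q)$, and drive $v$ and $V^z$ by the same noise. For each $y$, we have $P^O_rv_0(y_Q+y)-z\to0$ uniformly in $r\le S$. By dominated convergence we also have
\[
\int_0^S\|\hp_q(y_Q+y-\cdot)-\hp^O_q(y_Q+y,\cdot)\|_f^2\,\d q\to0 .
\]
Consider the bounded function $e(y):=\limsup\sup_{r\le S}e^{-br}\|(v_r-V^z_r)(y_Q+y)\|_{2p}$. Subtracting the two mild equations and using Fatou's lemma, we get
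\[
e(y)^2\le C\int_0^Se^{-2bq}\|\hp_q(y-\cdot)\,e\|_f^2\,\d q\le\tfrac12\sup e^2
\]
when $b$ is large. Hence $e=0$.

We now use Proposition \ref{cut} with $j=N$ and $n=N-2L$. By the last paragraph, part (iii) applies to $h$ and the stationary fields $h^Q:=\psi(x_Q)(V^{u_0(x_Q)}_s\wedge K)/K$. It also applies to $h':=\phi(x+\ve\,\cdot)$ and the constants $\phi(x_Q)$. So by part (ii) and Corollary \ref{cor:cut}(i), both $H_h(l,Q)$ and $H_{h'}(l,Q)$ are within $\eta_L+o(1)$ of $c_*\Lambda(1)\phi(x_Q)^p$. This is uniform in $Q$ and in $n<l\le n+L$. By part (i), we may replace $h$ by $h'$ in \eqref{goal} at a cost of $C\eta_L+o(1)$. Finally,
\[
e^{-\gamma N}\E Z_{0,N}[A\,h'(X_N)]^p=e^{-\gamma N}m(N)\,\Pi_N\big(A\,\phi(x+\ve X_N)\big)=\Lambda(1)\,\sT(\phi^p)+o(1),
\]
by \eqref{killed} and the Arzel\`a--Ascoli theorem.
\end{proof}

Next we show that the nonlinearity can be switched off. For $K\ge1$, put $K_j:=Ke^{\gamma j/2p}$ and $\Omega(K):=\sum_{j\ge0}\omega(K_j)$. Under \eqref{dini}, $\Omega(K)$ is finite and tends to $0$ as $K\to\infty$.

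\begin{proposition}\label{switch}
Assume \eqref{dini}. For $s\ge0$, $K\ge1$ and integers $N\ge0$,
\begin{equation}\label{switch1}
e^{-\gamma N/p}\,\tn{v_{s+N}-v^s_{s+N}}\le C\big(\Omega(K)\,\tn{P_1v_s}+K\big).
\end{equation}
Moreover $\tn{v_s}\le Ce^{\gamma s/p}$, and there is a function $\varrho$ with $\varrho(s)\to0$ as $s\to\infty$ such that
\begin{equation}\label{switch2}
e^{-\gamma(s+N)/p}\,\tn{v_{s+N}-v^s_{s+N}}\le\varrho(s).
\end{equation}
These bounds are uniform in $\lambda$. They also hold for $V^z$, uniformly for bounded $z$.
\end{proposition}

\begin{proof}
Let $E_N$ be the left side of \eqref{switch1}, and put $y_j:=e^{-\gamma j/p}\tn{P_1v_{s+j}}$. Write
\[
v_{s+N}-v^s_{s+N}=\sum_{j<N}\big(v^{s+j+1}_{s+N}-v^{s+j}_{s+N}\big).
\]
We have $|\sigma(z)-z|\le\omega(K_j)z+CK_j$ for all $z\ge0$. Estimate the $j$th difference at time $s+j+1$ by Lemma \ref{short}(ii), and at later times by \eqref{propagate}. This gives
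\[
E_N\le C\sum_{j<N}\omega(K_j)\,y_j+CK .
\]
By Lemma \ref{short}(i) and \eqref{propagate}, $y_N\le Cy_0+E_N$. The discrete Gronwall inequality yields $y_N\le C(y_0+K)$, and \eqref{switch1} follows. Taking $s<1$ and $K=1$ gives the bound on $\tn{v_s}$ at all times. Taking $K=e^{\gamma s/2p}$ then gives \eqref{switch2}.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Apply \eqref{switch2} to $V^z$ and use Corollary \ref{cor:cut}(i). As $N\to\infty$, every limit point of $e^{-\gamma(s+N)/p}\|V^z_{s+N}(0)\|_p$ lies within $\varrho(s)$ of $\Phi^s(z)^{1/p}$. Letting $s\to\infty$ through the integers, we see that the limit \eqref{Phi} exists and is finite along integer $T$.

The unit of time played no role in this argument. So the limit exists along the multiples of any $\tau>0$. The Croft--Kingman lemma \cite{Kingman63} states that a continuous function on $(0,\infty)$ with this property has a limit at infinity. Since $T\mapsto V^z_T(0)$ is continuous in $L^p(\Omega)$, this proves \eqref{Phi}. We also obtain
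\begin{equation}\label{Phis}
|\Phi_p(z)^{1/p}-\Phi^s(z)^{1/p}|\le\varrho(s)\qquad\text{for all real }s\ge0,
\end{equation}
uniformly for bounded $z$. Hence $\Phi_p$ is continuous and nondecreasing. Clearly $\Phi_p(0)=0$.

Let $z>0$ and put $q_s:=\tn{P_1V^z_s}$. By Lemmas \ref{short}(i) and \ref{compare}(iii),
\[
q_s\ge c\,\tn{V^z_{s+1}}\ge cz\,\|W^{(l_\sigma)}_{s+1}\|_p\to\infty\qquad\text{as }s\to\infty.
\]
By \eqref{switch1} and the lower bound in Corollary \ref{cor:cut}(i),
\[
e^{\gamma s/p}\,\Phi_p(z)^{1/p}\ge\big(c-C\Omega(K)\big)q_s-CK .
\]
Choose first $K$ and then $s$ large. This shows that $\Phi_p(z)>0$.

Finally, fix $S$ and choose $s\in[S,S+1)$ so that $T-s$ is an integer. Combine \eqref{switch2}, Proposition \ref{layer} and \eqref{Phis}, and then let $S\to\infty$. We get $e^{-\gamma T}\E v_T(0)^p\to\sT(\Phi_p\circ u_0)$, which is \eqref{limit}.
\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:energy}.}
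Take $p=2$, and note that $\sE_t(\lambda)^2=\ve^d\int\E v_T(y)^2\,\d y$. By Proposition \ref{switch}, $e^{-\gamma T}\E|u_t(x)|^2$ is bounded uniformly in $x$ and $\lambda$. So for continuous $u_0$ we may integrate \eqref{limit} over $D$.

For general $u_0$, take a continuous $\tilde u_0\ge0$ with the same upper bound, and let $\tilde v$ be the corresponding solution. Let $s\in[S,S+1)$ be as above. Apply Lemma \ref{short}(i) to $v-\tilde v$ on $[0,s]$, and then the transpose of \eqref{Lp}. This gives
\[
e^{-\gamma T}\ve^d\int\E|v^s_T(y)-\tilde v^s_T(y)|^2\,\d y\le C_S\|u_0-\tilde u_0\|^2_{L^2}.
\]
The bound \eqref{switch2} holds for both $v$ and $\tilde v$. Let $\lambda\to\infty$, then $\tilde u_0\to u_0$ in $L^2(D)$, and then $S\to\infty$. Since $\Phi_2$ is continuous, we obtain the stated limit. It is positive because $u_0$ is not a.e.\ zero.
\qed

\section{Proofs of Theorems \ref{sharp} and \ref{general}.}

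We keep the notation of Section 5. The next lemma measures the effect of changing the noise level during one unit of time.

\begin{lemma}\label{strict}
Let $h\ge0$ be stationary and independent of $F$, with $\tn h<\infty$. Then
\begin{align*}
\Lambda(Z^{(l)}_{0,1}h)&\le e^{\gamma-\gamma(1-l)/p}\,\Lambda(h)&&\text{if }0<l\le1,\\
\Lambda(Z^{(l)}_{0,1}h)&\ge e^{\gamma+\gamma(1-1/l)/p}\,\Lambda(h)&&\text{if }l\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
Let $0<l\le l'$. Define $k'$ by $k'-1=(l/l')^2(p-1)$, and $\vartheta$ by $1/k'=\vartheta+(1-\vartheta)/p$. Then $\vartheta=(1-(l/l')^2)/k'\ge(1-l/l')/p$. Apply \eqref{nelson} to $Z_{-N,0}Z^{(l)}_{0,1}h(0)$ as a function of the noise in $[0,1]$. Interpolate $L^{k'}$ between $L^1$ and $L^p$, use H\"older's inequality in the remaining variables, and let $N\to\infty$. This gives
\[
\Lambda(Z^{(l)}_{0,1}h)\le\Lambda(P_1h)^\vartheta\,\Lambda(Z^{(l')}_{0,1}h)^{1-\vartheta}.
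\]
Since $P_1h$ is an average of translates of $h$, we have $\Lambda(P_1h)\le\Lambda(h)$. Also $\Lambda(Z_{0,1}h)=e^\gamma\Lambda(h)$. Take $l'=1$ for the first claim and $l=1$ for the second.
\end{proof}

\noindent{\it Proof of Theorem \ref{sharp}.}
Again $\ell=1$. Fix $z>0$ and write $V=V^z$. By Lemma \ref{short}(i), there is $b>0$ such that $\|V_r(y)\|_{4p}^2\le Ce^{br}$ for all $r$. Put $K_s:=e^{bs}$ and $\omega_s:=\omega(K_s)$. Since \eqref{dini} fails, $\sum_n\omega_n=\infty$.

Suppose first that $\sigma(z)/z$ is nonincreasing. Then $\kappa\ge1$, and $\kappa\ge1+\omega_s$ wherever $V\le K_s$. On $[s,s+1]$ let $\tilde\kappa:=\kappa\vee(1+\omega_s)$, and let $\tilde V$ be the corresponding solution started from $V_s$. We have $|(\tilde\kappa-\kappa)V|\le CV^2/K_s$. So Lemma \ref{short}(ii) gives $\tn{\tilde V_{s+1}-V_{s+1}}\le C$. By Lemmas \ref{compare}(iii) and \ref{strict}, $\Lambda(\tilde V_{s+1})\ge e^{\gamma+c\omega_s}\Lambda(V_s)$. Hence $\phi_s:=\Phi^s(z)^{1/p}$ satisfies
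\[
\phi_{s+1}\ge e^{c\omega_s}\phi_s-Ce^{-\gamma s/p}.
\]
Comparison with $\kappa\equiv1$ gives $\phi_s\ge z$. It follows that $\Phi^s(z)\to\infty$ as $s\to\infty$. Comparison also gives $\E v_T(0)^p\ge\E v^s_T(0)^p$. Proposition \ref{layer} and Fatou's lemma now show that $e^{-\gamma T}\E v_T(0)^p\to\infty$.

If $\sigma(z)/z$ is nondecreasing, use $\tilde\kappa:=\kappa\wedge(1-\omega_s)$ instead. The same steps give
\[
\phi_{s+1}\le e^{-c\omega_s}\phi_s+Ce^{-\gamma s/p},\qquad\phi_s\le Cz,\qquad\E v_T(0)^p\le\E v^s_T(0)^p .
\]
So $\Phi^s(z)\to0$, and we conclude by Proposition \ref{layer} and dominated convergence.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{general}.}
We may move any positive constant from $\sigma$ into $\lambda$. So it suffices to show that $T^{-1}\log\E v_T(0)^p$ has upper limit at most $\gamma$ when $\ell_+<1$, and lower limit at least $\gamma$ when $\ell_->1$. Below, $T-s$ is always an integer.

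Let $\ell_+<1$. On $[s,s+1]$ replace $\kappa$ by $\tilde\kappa:=\kappa\wedge1$. Then $(\tilde\kappa-\kappa)v$ is bounded by a constant. So Lemma \ref{short}(ii), \eqref{propagate} and Lemma \ref{compare}(iii) give
\[
\|v^{s+1}_T(0)\|_p\le\|v^s_T(0)\|_p+Ce^{\gamma(T-s)/p}.
\]
Summing over $s$, starting from its value in $[0,1)$, we get $\|v_T(0)\|_p\le Ce^{\gamma T/p}$.

Now let $\ell_->1$. Fix $\delta\in(0,1)$, and put $N:=\lfloor(1-\delta)T\rfloor$ and $s:=T-N$. The same argument with $\tilde\kappa:=\kappa\vee1$ gives
\begin{equation}\label{lower}
\|v_T(0)\|_p\ge\|v^s_T(0)\|_p-Ce^{\gamma N/p}.
\end{equation}
Write $l:=l_\sigma$, and choose $N'\sim\delta T/2$ so that $l^\theta(N'+1)$ is an integer. By Lemma \ref{compare}(iii), $\E v^s_T(0)^p$ can only decrease if we replace the coefficient by the following step function. Read backwards from time $T$, it equals $1$ for a time $N$, then $0$ for a time $1$, then $l$ for a time $N'$, and $0$ for the rest.

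Choose $\rho>0$ with $\bar B(x,3\rho)\subset D$. Let $g$ be the density of $Z_{0,N}[\sup|X|\le\rho/\ve;\ X_N\in\d y]$, and let
\[
h(y):=Z^{(l),y}_{N+1,N+1+N'}\big[\sup|X-y|\le\rho/\ve\big].
\]
The field $h$ is stationary and independent of $g$. The last noiseless stretch contributes at least a positive constant, because $P^D_ru_0$ is bounded below on $B(x,3\rho)$ for $r$ near $\delta t/2$. Also $\hp^O_1\ge c$ on $Q\times Q$ for every cube $Q$ which meets the support of $g$. There are at most $CT^{d/\alpha}$ such cubes. So Lemma \ref{compare}(ii) gives
\[
\E v^s_T(0)^p\ge c\,\E\Big(\sum_Qg(Q)h(Q)\Big)^p\ge c\,T^{-d(p-1)/\alpha}\;\E\la g,1\ra^p\;\E h(Q_0)^p .
\]
By \eqref{cmt}, $\E\la g,1\ra^p\ge ce^{\gamma N}$. By \eqref{smooth}, scaling and \eqref{cmt},
\[
\E h(Q_0)^p\ge c\,\E Z^{(l)}_{0,N'+1}\big[\sup|X|\le\rho/(2\ve)\big]^p\ge ce^{\gamma l^\theta N'}.
\]
So the first term on the right of \eqref{lower} dominates the second, and $\E v_T(0)^p\ge e^{\gamma N}$ for large $\lambda$. Let $\delta\to0$.
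\qed

\section{Some extensions and examples.}

The shape of $D$ entered the proofs in two places. In \eqref{killed} we used that a Brownian path which leaves $D$ immediately leaves $\bar D$. In the last proof we used that $\hp^D_t$ is positive and continuous. Both facts hold in every bounded Lipschitz domain, and so all our results hold there. Theorems \ref{main}, \ref{sharp} and \ref{general} also hold for $D=\R^d$, with the same proofs.

\begin{example}
Let the noise be white, and let $\sigma(z)=z$ and $p=2$. Then
\[
m(t)=1+\int_0^t\hp_{2(t-s)}(0)\,m(s)\,\d s,\qquad\hp_{2s}(0)=\frac{\Gamma(1+1/\alpha)}{\pi(2s)^{1/\alpha}}.
\]
Put $\rho:=1-1/\alpha$. The solution is the Mittag-Leffler function $m(t)=E_\rho((\gamma_2t)^\rho)$, with
\[
\gamma_2=\big(2^{1/\alpha}\alpha\sin(\pi/\alpha)\big)^{-\alpha/(\alpha-1)}.
\]
Since $E_\rho(s^\rho)\sim e^s/\rho$, we get $\Phi_2(z)=\alpha z^2/(\alpha-1)$. This proves \eqref{explicit}. For $\alpha=2$ and continuous $u_0$ we get instead
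\[
\E|u_t(x)|^2\sim2e^{\lambda^4t/8}\int_D\hp^D_{t/2}(x,y)\,u_0(y)^2\,\d y .
\]
Thus the exponent is continuous as $\alpha\uparrow2$, while the prefactor is not.
\end{example}

\begin{example}
Let the noise be white and $\alpha=2$. By \cite{GL}, rescaled to the generator $\partial_{xx}$, we have $\gamma_p=p(p^2-1)/48$ for real $p>1$. So under \eqref{dini}, for continuous $u_0$ and every $x\in D$, the moment $\E|u_t(x)|^p$ is asymptotic to a positive constant times $\exp\{p(p^2-1)\ell^4\lambda^4t/48\}$.
\end{example}

\begin{example}
Let $\sigma(z)=z\big(1\pm\frac12(\log(e+|z|))^{-q}\big)$ with $q>0$, and let $u_0$ be continuous with $u_0(x)>0$. By Theorem \ref{general}, $\log\E|u_t(x)|^p\sim\gamma_p\lambda^\theta t$ for every $q$. By Theorems \ref{main} and \ref{sharp}, $e^{-\gamma_p\lambda^\theta t}\E|u_t(x)|^p$ has a finite positive limit if and only if $q>1$.
\end{example}

\begin{thebibliography}{99}
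\small

\bibitem{AKQ} T.~Alberts, K.~Khanin and J.~Quastel. The continuum directed random polymer. {\em J. Stat. Phys.}, 154, 2014.

\bibitem{BCCK} F.~Baudoin, H.~Chen, L.~Chen and S.~Kj{\ae}rsgaard. Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates. arXiv:2610.20421, 2026.

\bibitem{CCL} D.~Candil, L.~Chen and C.~Y. Lee. Parabolic stochastic PDEs on bounded domains with rough initial conditions: moment and correlation bounds. arXiv:2301.06435, 2023.

\bibitem{CD} L.~Chen and R.~C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. {\em Ann. Probab.}, 43, 2015.

\bibitem{SChen} S.~Chen. Proof of a conjecture concerning the Hadamard powers of inverse $M$-matrices. {\em Linear Algebra Appl.}, 422, 2007.

\bibitem{CSY} F.~Comets, T.~Shiga and N.~Yoshida. Directed polymers in a random environment: path localization and strong disorder. {\em Bernoulli}, 9, 2003.

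\bibitem{CFG} J.~T. Cox, K.~Fleischmann and A.~Greven. Comparison of interacting diffusions and an application to their ergodic theory. {\em Probab. Theory Related Fields}, 105, 1996.

\bibitem{Dalang} R.~C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J. Probab.}, 4, 1999.

\bibitem{DMS} C.~Dellacherie, S.~Mart\'inez and J.~San Mart\'in. Hadamard functions of inverse $M$-matrices. {\em SIAM J. Matrix Anal. Appl.}, 31, 2009.

\bibitem{Feller} W.~Feller. {\em An Introduction to Probability Theory and Its Applications}, Vol.~I, third edition. Wiley, 1968.

\bibitem{FJ} M.~Foondun and M.~Joseph. Remarks on non-linear noise excitability of some stochastic heat equations. {\em Stochastic Process. Appl.}, 124, 2014.

\bibitem{FLO} M.~Foondun, W.~Liu and M.~Omaba. Moment bounds for a class of fractional stochastic heat equations. {\em Ann. Probab.}, 45, 2017. Theorem numbers refer to arXiv:1409.5687.

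\bibitem{FTL} M.~Foondun, K.~Tian and W.~Liu. On some properties of a class of fractional stochastic heat equations. arXiv:1404.6791, 2014.

\bibitem{GL} P.~Ghosal and Y.~Lin. Lyapunov exponents of the SHE under general initial data. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.

\bibitem{JKM} M.~Joseph, D.~Khoshnevisan and C.~Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. {\em Ann. Probab.}, 45, 2017.

\bibitem{Kahane} J.-P. Kahane. Sur le chaos multiplicatif. {\em Ann. Sci. Math. Qu\'ebec}, 9, 1985.

\bibitem{KK} D.~Khoshnevisan and K.~Kim. Non-linear noise excitation and intermittency under high disorder. {\em Proc. Amer. Math. Soc.}, 143, 2015.

\bibitem{Kingman63} J.~F.~C. Kingman. Ergodic properties of continuous-time Markov processes and their discrete skeletons. {\em Proc. London Math. Soc.}, 13, 1963.

\bibitem{Kingman96} J.~F.~C. Kingman. Powers of renewal sequences. {\em Bull. London Math. Soc.}, 28, 1996.

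\bibitem{Le} K.~L\^e. A remark on a result of Xia Chen. {\em Statist. Probab. Lett.}, 118, 2016.

\bibitem{Nualart} E.~Nualart. Moment bounds for some fractional stochastic heat equations on the ball. {\em Electron. Commun. Probab.}, 23, 2018.

\bibitem{Nummelin} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. {\em Z. Wahrsch. Verw. Gebiete}, 43, 1978.

\bibitem{Walsh} J.~B. Walsh. An introduction to stochastic partial differential equations. In {\em \'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180. Springer, 1986.

\end{thebibliography}
\end{document}
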